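\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Triply Periodic Minimal Surfaces in Triangular Prisms with Arbitrarily Many Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\sc Abstract.}
We solve the period problem, in every dimension and for every conformal modulus, for a class of embedded triply periodic minimal surfaces that contains the multiple spout families of Fujimori and Weber. In their symmetric setting, no other combinatorial type is realized by embedded surfaces for all moduli. For the Neovius families we find the exact range of the modulus.

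\section{Introduction}

A \emph{triply periodic minimal surface} is a complete minimal surface in $\R^3$ preserved by a lattice of translations of rank three. Several of the oldest embedded examples, due to Schwarz and Neovius, and many of those found by Schoen \cite{sch} and established by Karcher \cite{ka}, are generated by reflections from a disk that meets the faces of a triangular prism orthogonally.

Fujimori and Weber \cite{fw} described such disks by $\vartheta$-functions on a torus of modulus $\tau\in i\R^+$. The combinatorics is recorded by two words, listing the vertical faces visited by two boundary arcs of the disk. They solved the period problem when it is one-dimensional: for every $\tau$ in one case, and in the other along a family for which numerical evidence suggested $\tau$ as a parameter. Their multiple spout families, with an $n$-dimensional period problem, were found numerically. So were their Neovius families, except in two cases with an extra symmetry (see Huff \cite{huff}).

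Gluing methods produce surfaces of high genus near degenerate limits, starting from catenoidal necks (Traizet \cite{tr}, Chen and Traizet \cite{ct1}) or from saddle towers (Younes \cite{yo}, Chen and Traizet \cite{ct2}). They apply when $|\tau|$ is small or large and say nothing in between. A family need not continue from one end to the other: Chen \cite{ch} observed numerically that the hexagonal Neovius family, which he views as a twinned rPD surface, stops at a finite $\tau$.

We will show that a pair of words is realized by embedded surfaces for all $\tau$ if and only if all three faces occur and neither word uses more than two of them (Corollary \ref{cor:main}). This proves the existence of every multiple spout family on the whole range of $\tau$, and allows any number of spouts along both arcs. In the two one-dimensional cases of \cite{fw} there is exactly one surface for each $\tau$. For the Neovius families we prove that the period problem is solvable if and only if $|\tau|$ is less than a constant that depends on only one angle of the triangle (Theorem \ref{thm:neo}). In particular, this confirms Chen's observation.

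Existence comes from Brouwer's theorem, in the form of a variational inequality \cite{hs}, together with an estimate for positive harmonic functions that keeps the corners of the disk apart. As in \cite{fw}, we assume horizontal symmetry planes throughout. We leave open whether the solutions of the higher-dimensional period problems are unique.

\section{Minimal surfaces defined by two words}

In this section we put the Weierstrass data of \cite{fw} into a form suited to the maximum principle.

Fix a triangle $\Delta\subset\C$ without an obtuse angle. This includes the three \emph{reflection triangles}, with angles $\pi/r,\pi/s,\pi/t$ for $(r,s,t)=(2,4,4)$, $(3,3,3)$, $(2,3,6)$. Call its sides $A,B,C$, and let $\alpha$, $\beta$, $\gamma$ be the angles between $A$ and $B$, $A$ and $C$, $B$ and $C$. Let $n_S=e^{i\nu_S}$ be the inner normal of the side $S$. Put $R=[0,1]\times[0,h]$ and $z=x+iy$.

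\begin{definition}
A \emph{type} is a pair of words in $A,B,C$ in which consecutive letters differ. A \emph{configuration} of modulus $h$ divides the lower and upper edges of $R$ at \emph{corners} into \emph{segments}, labelled from left to right by the two words. It includes step functions $\theta_0,\theta_1$ on these edges, with jumps less than $\pi$ in size, such that $e^{i\theta_0}=n_S$ and $e^{i\theta_1}=-n_S$ on segments labelled $S$, and such that the \emph{angle condition} holds:
\begin{equation}\label{eq:angle}
\int_0^1\theta_0\,dx=\int_0^1\theta_1\,dx=:\bar\theta .
\end{equation}
\end{definition}

Let $\theta$ be the bounded harmonic function on $R$ with values $\theta_0,\theta_1$ on the horizontal edges and $\theta_x=0$ on the vertical edges. Its mean on every horizontal line is $\bar\theta$. Hence there is a holomorphic function $w=u+i\theta$ with $u=0$ on both vertical edges. By reflection, $w$ extends with period $2$ to the strip $0<y<h$. Near a lower corner $p$ where $\theta_0$ jumps by $j$,
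\begin{equation}\label{eq:log}
w=-\frac j\pi\log(z-p)+\text{holomorphic}.
\end{equation}
At an upper corner the sign is reversed.

The Gauss map $G=ie^w$ and the height differential $dz$ are the symmetric data of \cite[Section 5]{fw}, with $\tau=ih$ and $z$ scaled by $2$. They define the conformal minimal immersion $X=(F,x):R\to\C\times[0,1]$, where
\begin{equation}\label{eq:F}
F_x=-i\sinh u\,e^{i\theta},\qquad F_y=\cosh u\,e^{i\theta}.
\end{equation}
By \eqref{eq:log}, $F$ is continuous at the corners. The harmonic function $f_S=\langle F,n_S\rangle$ satisfies
\begin{equation}\label{eq:df}
df_S=\im\big(\cosh(w-i\nu_S)\,dz\big).
\end{equation}
It is constant on each segment $I$ labelled $S$, and we call this constant the \emph{offset} $c_I$. Along $I$ the inner normal derivative of $F$ is $\cosh u\cdot n_S$. So $X$ meets a vertical plane parallel to $S$ orthogonally along $I$. It meets horizontal planes orthogonally along the vertical edges of $R$.

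A configuration is a \emph{solution} of the period problem if segments with equal labels have equal offsets. It is \emph{embedded} if $X$ is injective.

\begin{lemma}\label{lem:min}
In any configuration, $f_S$ attains its minimum only on closed segments labelled $S$. In particular, all three letters occur.
\end{lemma}

\begin{proof}
The function $f_S$ is even across the vertical edges. On a segment labelled $S'\ne S$ its inner normal derivative is $\cosh u\,\langle n_S,n_{S'}\rangle\le0$, since $\Delta$ is not obtuse. So its even reflection across such segments is superharmonic. This remains true at corners between them, as isolated points are removable for bounded superharmonic functions. A minimum off the segments labelled $S$ would therefore make $f_S$ constant. Then $w$ would be constant, which is impossible because no two sides of $\Delta$ are parallel.
\end{proof}

For a solution, the three lines given by the offsets thus bound a triangle homothetic to $\Delta$, which we again call $\Delta$. It contains $F(R)$, and $F(z)$ lies on the side $S$ exactly when $z$ lies on a segment labelled $S$.

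We also need to differentiate periods. In the next lemma the step functions may have jumps of any size.

\begin{lemma}\label{lem:move}
Let exactly two corners move with nonzero speed, preserving $h$ and \eqref{eq:angle}. Denote the derivative by a dot, and put $dt=\dot w\,dz$ and $\sigma=\re t$.
\begin{enumerate}
\item The form $dt$ is real along $\partial R$, and $\sigma$ is strictly monotone on both arcs of $\partial R$ between the moving corners.
\item Suppose there is just one lower and one upper corner, with $u\to+\infty$ at one and $u\to-\infty$ at the other. Suppose $\sin(\theta-\nu)=0$ on the lower left and upper right segments. Then $E=\im\int_0^{1+ih}\cosh(w-i\nu)\,dz$ satisfies
\begin{equation}\label{eq:var}
2\dot E=\int_{\partial_-\cup\,\partial_+}\lambda\,\sin(\theta-\nu)\,d\sigma .
\end{equation}
Here $\partial_-$ and $\partial_+$ are the left and right arcs from the lower to the upper corner. The weight $\lambda$ is $e^{-u}$ on the edge with the corner where $u\to+\infty$, and $e^u$ on the other edges.
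\end{enumerate}
\end{lemma}

\begin{proof}
The function $\dot w$ is real on the horizontal edges and imaginary on the vertical ones. It extends to an odd elliptic function with periods $2$ and $2ih$ and four simple poles. Its zeros are therefore the four half periods, and they are simple. This gives the first claim.

For the second, write $2\dot E=\im\int e^{w-i\nu}dt-\im\int e^{-w+i\nu}dt$. Each integrand is integrable at the corner where its exponential factor vanishes. Move each path onto $\partial R$ so that it passes through that corner. The lower left and upper right segments contribute nothing, and the rest is \eqref{eq:var}.
\end{proof}

\section{Two hinges with any number of corners}

Call a segment \emph{passing} if it has two neighbours and their labels differ. Call a type \emph{hinged} if it uses all three letters and has no passing segment. After renaming the sides and possibly exchanging the two edges, the lower word of a hinged type alternates between $A$ and $B$. The upper word alternates between $A$ and $C$, or is the single letter $C$.

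The surfaces of \cite[Section 7]{fw} have two words of length two. The multiple spout families of \cite[Section 8.2]{fw} have words of lengths $2$ and $n+1$.

We may take $\theta_0=\pi/2$ on $A$ and $\theta_0=\alpha-\pi/2$ on $B$. Then $\theta_1=-\pi/2$ on $A$ and $\theta_1=\pi/2-\beta$ on $C$, so that
\begin{equation}\label{eq:range}
|\theta|<\pi/2\quad\text{off the horizontal edges}.
\end{equation}
If $a$ and $a'$ are the total lengths of the lower and upper segments labelled $A$, the angle condition reads
\begin{equation}\label{eq:angleH}
(\pi-\alpha)a+(\pi-\beta)a'=\gamma .
\end{equation}
Hence the labels $B$ and $C$ occupy total lengths at least $\beta/(\pi-\alpha)$ and $\alpha/(\pi-\beta)$.

Call a segment \emph{outermost} if its offset is the least among the segments with its label. The main point is that a segment of nearly minimal length cannot be outermost if it is short.

\begin{lemma}\label{lem:short}
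Fix a hinged type and $K\ge1$. There is $\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$, $1/K\le h\le K$, and all segments have length at least $\varepsilon/K$, then no segment of length at most $K\varepsilon$ is outermost.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\varepsilon\to0$. We pass to subsequences without comment. By symmetry we may assume that the short outermost segment $I$ is a lower one. If it ends on a vertical edge, we join it to its mirror image. Let $S$ be its label. By Lemma \ref{lem:min}, $f=f_S-c_I$ is positive on the strip.

The jumps of $\theta_0$ at the ends of $I$ are opposite, so $u$ tends to $+\infty$ at one end and to $-\infty$ at the other. Thus $u(x_0)=0$ for some $x_0\in I$, and $f_y(x_0)=1$. The map $\frac{2h}\pi\tanh\frac{\pi(z-x_0)}{2h}$ takes the strip to the upper half plane, and $x_0+iy$ to $iY$ with $Y=\frac{2h}\pi\tan\frac{\pi y}{2h}$. By Herglotz' representation of positive harmonic functions,
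\begin{equation}\label{eq:herglotz}
m(y):=\frac{f(x_0+iy)}{Y}=c+\int_\R\frac{d\mu(\xi)}{\xi^2+Y^2}
\end{equation}
with $c\ge0$ and $\mu\ge0$. So $m$ is nonincreasing, and $m\le m(0^+)=1$. Harnack's gradient estimate now bounds
\[
|\nabla f|=|\cosh(w-i\nu_S)|\ge|\sinh u|
\]
at $x_0+iy$, uniformly for $0<y\le h/2$.

It follows that $w(x_0+\varepsilon z)$ and $f(x_0+\varepsilon z)/\varepsilon$ converge on the upper half plane to limits $w_\infty$ and $f_\infty$. The assumption on the lengths keeps the rescaled corners apart, and at least the two ends of $I$ survive. Thus
\[
w_\infty=\text{const}-\sum_k\frac{j_k}\pi\log(z-\xi_k),
\]
where the finitely many $\xi_k$ are distinct and the jumps $j_k=\pm(\pi-\alpha)$ alternate. Since $\re w_\infty$ is bounded on the imaginary axis, $\sum j_k=0$. So $w_\infty-i\nu_S$ has a limit $u_0+i\psi_0$ at infinity, with $\psi_0=0$ or $\psi_0=\pm(\pi-\alpha)$. The function $m_\infty(y)=f_\infty(iy)/y$ is nonincreasing, is at most $1$, and tends to $\cosh u_0\cos\psi_0$.

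If $\psi_0=0$, then $m_\infty\equiv1$. The representation \eqref{eq:herglotz} for $f_\infty$ gives $f_\infty=y$, so $w_\infty$ is constant. This is false.

Hence $\cos\psi_0=-\cos\alpha\le0$, and $m_\infty(y)\to0$ as $y\to\infty$. For each fixed $y$ we eventually have $m(h/2)\le m(\varepsilon y)$, and $m(\varepsilon y)\to m_\infty(y)$. So $m(h/2)\to0$. By Harnack's inequality, $f\to0$ locally uniformly in the strip. Then $\cosh(w-i\nu_S)\to0$, and $\theta$ converges to a constant. But the limiting boundary values are $\alpha-\pi/2$ on a set of positive length in the lower edge, and $\pi/2-\beta$ on such a set in the upper edge. These values differ by $\gamma$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:hinge}
Every hinged type has a solution for every $h>0$. There is a connected set of solutions on which $h$ takes all positive values. If both words have length two, the solution is unique for each $h$.
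\end{theorem}

\begin{proof}
Give each segment $I$ a coordinate $\xi_I$. For label $A$, let $\xi_I$ be the contribution of $I$ to the left side of \eqref{eq:angleH}, divided by $\gamma$. For labels $B$ and $C$, let $\xi_I$ be $|I|$ divided by the total length of the segments with that label. This identifies the configurations of modulus $h$ with a product of three open simplices, one for each label. For large $K$ we have $\xi_I/K\le|I|\le K\xi_I$ and $1/K\le h\le K$.

Let $P$ be the compact convex subset where all $\xi_I\ge\varepsilon$, with $\varepsilon<\varepsilon_0$ small. Let $\Pi$ be the nearest point projection onto $P$. With the normalization $F(0)=0$, the offsets form a vector $c(\xi)$ that depends continuously on $\xi$ and $h$. The map $\xi\mapsto\Pi(\xi+c(\xi))$ has a fixed point $\xi\in P$, and there
\[
\sum_Ic_I(\xi)\,(\xi_I'-\xi_I)\le0\qquad\text{for all }\xi'\in P.
\]
Suppose the offsets for some label are not all equal. Let $I$ be outermost with that label, and let $J$ have the same label and $c_J>c_I$. If $\xi_I>\varepsilon$, moving weight from $I$ to $J$ violates the inequality. So $\xi_I=\varepsilon$, contrary to Lemma \ref{lem:short}. Therefore $\xi$ is a solution.

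By Browder's theorem \cite{br}, the fixed points of a continuous family of self-maps of $P$, indexed by a compact interval, contain a connected set lying over the whole interval. So for each $K$ some component of the solution set covers $1/K\le h\le K$. In a solution all segments are outermost. Lemma \ref{lem:short}, applied to the shortest one, shows that the solutions with $h=1$ form a compact set. The solution set is real analytic, hence locally connected, so only finitely many of its components meet $h=1$. One of them serves for all $K$.

Finally, let both words have length two. Up to the reflection $x\mapsto1-x$, the type is $(AB,AC)$ or $(AB,CA)$. For fixed $h$ the configurations form an interval, and the only period is the difference $E$ of the two offsets labelled $A$. In the first case, $\dot E=\int\sin(\theta-\pi/2)\,d\sigma$ along the left edge. In the second, $\dot E$ is given by \eqref{eq:var} with $\nu=\pi/2$. In both cases the integrand has one sign, by \eqref{eq:range} and Lemma \ref{lem:move}. So $E$ is strictly monotone.
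\end{proof}

\section{Passing segments}

We will now show that no other type persists for large $h$. The middle of the surface becomes a long vertical wall, and a passing segment produces a nearly horizontal sheet that has to cross it.

\begin{theorem}\label{thm:pass}
A type with a passing segment has no embedded solution for sufficiently large $h$.
\end{theorem}

\begin{proof}
Let $h\ge1$. The positive constants $c,c'$ below depend only on the type and the angles of $\Delta$. Let $d$ be the distance from $z$ to the horizontal edges. The Fourier expansion of $\theta$ in $x$ gives
\[
|w-i\bar\theta|+|w'|\le c\,e^{-\pi d}\qquad\text{for }d\ge1/2.
\]
For $d\le1/2$, \eqref{eq:log} gives $|w'|\le c\sum_p|z-p|^{-1}$, summed over the corners. Thus $\int_R|\nabla u|\le c$. By the coarea formula there is $M\in(1,2)$ such that the set $\{|u|=M\}$ has length at most $c$. Let $Z$ be its union with the part of the horizontal edges where $|u|\le M$. By \eqref{eq:F}, the length of $F(Z)$ is bounded independently of $h$.

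Consider a solution with a passing segment $I$, labelled $S$. The ends of $I$ are mapped to the two vertices on $S$, so $F(I)=S$. One of the other two sides makes an angle at least $c'$ with the direction $e^{i\bar\theta}$. We consider lines parallel to that side.

On $W=[0,1]\times[h/4,3h/4]$ we have $F_x\to0$ and $F_y-e^{i\bar\theta}\to0$ uniformly as $h\to\infty$. So the lines that separate the images of the lower and upper edges of $W$ fill a band whose width tends to infinity. For large $h$, one such line $\ell$ misses $F(Z)$ and the vertices of $\Delta$. There is a continuous function $y(x)$, $0\le x\le1$, with $(x,y(x))\in W$ and $F(x,y(x))\in\ell$. By Lemma \ref{lem:min}, these image points lie in the open chord $\ell_0=\ell\cap\operatorname{int}\Delta$.

One end of $\ell_0$ lies on $S$. It is the image of a point $z_0\in I$ with $|u(z_0)|>M$. The Jacobian of $F$ is $\sinh u\cosh u$, so we can lift $\ell_0$ through $F$, starting from $z_0$. The lift cannot reach $\{|u|=M\}$, and hence cannot reach a vertical edge. Nor can it reach a horizontal edge, whose image lies in $\partial\Delta$. So all of $\ell_0$ lifts to $\{|u|>M\}$. The surface thus contains the graph of a continuous function $\varphi:\ell_0\to(0,1)$.

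By the intermediate value theorem, $\varphi(F(x,y(x)))=x$ for some $x$. This point of space is the image both of a point with $|u|>M$ and of a point of $W$, where $|u|<1$. So $X$ is not injective.
\end{proof}

\section{The Neovius family}

The Neovius family of \cite[Section 8.1]{fw} has type $(AB,BCA)$, with one passing segment. Here we can determine exactly where the solutions stop.

\begin{theorem}\label{thm:neo}
There is a number $h_*>0$, depending only on $\alpha$, such that the type $(AB,BCA)$ has a solution of modulus $h$ if and only if $h<h_*$.
\end{theorem}

\subsection{The two periods}

Put $\delta=(\pi-\alpha)/2$. We may assume that $\theta_0$ jumps from $-\delta$ to $\delta$ at $p$. Then $\theta_1$ takes the values $-\delta-\alpha$, $\beta-\delta$, $\delta+\alpha$, with jumps at $q_1<q_2$. The angle condition says that
\[
q_1=q-\frac s{\pi-\gamma},\qquad q_2=q+\frac s{\pi-\beta},\qquad(\pi+\alpha)(q-\tfrac12)=(\pi-\alpha)(p-\tfrac12).
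\]
The parameters are $h$, $p\in(0,1)$ and $s\in(0,\bar s(p))$, where $\bar s(p)$ is the first value at which $q_1=0$ or $q_2=1$. Both step functions increase, so $\theta_x>0$ inside $R$. Consequently
\begin{equation}\label{eq:right}
0<\theta(1,y)+\delta<\pi ,
\end{equation}
because $\theta(1,y)>\bar\theta\ge-\delta$.

The periods are $E_A=f_A(1+ih)-f_A(0)$ and $E_B=f_B(ih)-f_B(1)$. By \eqref{eq:df},
\begin{equation}\label{eq:EA}
E_A=\sin\alpha\int_p^1\sinh u(x,0)\,dx+\int_0^h\cos(\theta(1,y)+\delta)\,dy .
\end{equation}
The symmetry $(x,\theta)\mapsto(1-x,-\theta)$ exchanges $A$ with $B$, $\beta$ with $\gamma$, and $p$ with $1-p$, and gives a similar formula for $E_B$. Both periods extend continuously to $0\le s\le\bar s$. At $s=0$ they do not depend on $\beta$ and $\gamma$.

\begin{lemma}\label{lem:spread}
Both $E_A$ and $E_B$ increase strictly with $s$. At $s=\bar s$ at least one of them is positive.
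\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:move} to the variation of $s$. On the upper edge just left of $q_1$ we have $\dot u<0$, by \eqref{eq:log}. Hence $\sigma$ increases along the arc that runs from $q_1+ih$ through $ih$, $0$, $1$ and $1+ih$ to $q_2+ih$. Integrating along the lower and right edges, we get
\[
\dot E_A=\int\cosh u\,\sin(\theta+\delta)\,d\sigma>0
\]
by \eqref{eq:right}. The case of $E_B$ is symmetric.

If $q_1=0$, we have a configuration whose only segment labelled $B$ is the lower one. Then $E_B>0$ by Lemma \ref{lem:min}. Likewise $E_A>0$ if $q_2=1$.
\end{proof}

\subsection{Colliding corners}

In this subsection $s=0$. Then $\theta_1$ has a single jump, of size $\pi+\alpha$, and the surface has a planar end at $q+ih$. The two lower boundary curves have lengths
\[
L_A=\int_0^p\cosh u(x,0)\,dx,\qquad L_B=\int_p^1\cosh u(x,0)\,dx .
\]

\begin{lemma}\label{lem:area}
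As $1$-forms in $(p,h)$,
\begin{equation}\label{eq:legendre}
L_A\,dE_A-E_A\,dL_A+L_B\,dE_B-E_B\,dL_B=dh .
\end{equation}
\end{lemma}

\begin{proof}
Translate $F$ so that both upper offsets vanish. The lower offsets are then $-E_A$ and $-E_B$. Put $\zeta=z-q-ih$, remove $\{|\zeta|<\varepsilon\}$ from $R$, and let $\mathcal A$ be the area of the remaining surface. For a minimal surface with outer conormal $\mathbf n$, we have $2\mathcal A=\oint\langle X,\mathbf n\rangle$ and $d\mathcal A=\oint\langle dX,\mathbf n\rangle$, with respect to arc length. Here we parametrize the family so that the corners stay fixed. Thus
\begin{align*}
2\mathcal A&=E_AL_A+E_BL_B+h+\int_{|\zeta|=\varepsilon}\langle X,\partial_nX\rangle,\\
d\mathcal A&=L_A\,dE_A+L_B\,dE_B+\int_{|\zeta|=\varepsilon}\langle dX,\partial_nX\rangle,
\end{align*}
where $\partial_n$ is the outer normal derivative in the domain. Comparing the two lines gives \eqref{eq:legendre}, up to the error
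\[
\int_{|\zeta|=\varepsilon}\langle X,\partial_n\,dX\rangle-\langle dX,\partial_nX\rangle .
\]
Near the end, \eqref{eq:log} and \eqref{eq:F} give
\[
\overline F=e^{i\phi}\sum_{k\ge0}a_k\zeta^{k-\alpha/\pi}+O(|\zeta|^{2+\alpha/\pi})
\]
with real $a_k$ and a fixed $\phi$. There is no constant term, by our normalization. Distinct terms of the series are orthogonal on the half circle, and equal terms cancel in the error. The remainder contributes $O(\varepsilon^2)$, and the height $q+\re\zeta$ contributes $O(\varepsilon)$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:mono}
For fixed $h$ we have $\partial_pE_A>\partial_pE_B$. If $p\ge1/2$, then also $\partial_pL_B<0$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:move} with $\dot p=1/(\pi-\alpha)$ and $\dot q=1/(\pi+\alpha)$. The boundary values of $\dot\theta$ are negative unit masses at the two corners, so $\dot\theta<0$. By \eqref{eq:log}, $\sigma$ increases along $\partial_\pm$. We may write $t=\sigma-i\eta$, where $\eta$ is the bounded harmonic function equal to $0$ on $\partial_-$ and to $1$ on $\partial_+$. Along the boundary, $d\sigma$ is $|\nabla\eta|$ times arc length. Formula \eqref{eq:var} for $E_A$ and its mirror image for $E_B$ give
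\begin{equation}\label{eq:diff}
\dot E_A-\dot E_B=\sin\delta\int_{\partial_-\cup\,\partial_+}\lambda\cos\theta\,d\sigma ,
\end{equation}
with $\lambda=e^{-u}$ on the lower edge and $\lambda=e^u$ elsewhere. We will estimate this in the $w$-plane.

\medskip\noindent\emph{Step 1: the image of $w$.}
Since $\im w'=\theta_x>0$ and $R$ is convex, $w$ is injective in the interior of $R$. The function $w'$ is even, elliptic of order four, and real on $\partial R$. By \eqref{eq:log} it changes sign along each of $\partial_\pm$, and this accounts for all its zeros. None lies on the upper edge, where $\theta$ takes its extreme values, by Hopf's lemma. Following the boundary, we find that $w$ maps the interior of $R$ onto a domain $\Omega$ obtained from
\[
\{u\ge0,\ |\theta|<\delta\}\cup\{u<0,\ |\theta|<\delta+\alpha\}
\]
by removing two slits. The left slit starts at $(u,\theta)=(0,-\delta)$. Either it is \emph{equatorial}, running along $u=0$ up to $\theta=\max_y\theta(0,y)$, or it is \emph{meridional}, running along $\theta=-\delta$ into $u<0$. A slit of length zero counts as meridional. The right slit is described symmetrically.

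We regard $\eta$ as a function of $(u,\theta)$. Put $N=\{u>0,\ |\theta|<\delta\}$, and let $J$ be the interval $\Omega\cap\{u=0\}$.

\medskip\noindent\emph{Step 2: $\eta(0,\theta)$ is nondecreasing.}
It equals $0$ to the left of $J$ and $1$ to the right. Both $-\dot w$ and $w'$ have positive imaginary part, so $\Theta=\arg(-\dot w/w')$ is harmonic with $|\Theta|<\pi$. We have $\eta_\theta=|\dot w/w'|\cos\Theta$. On the sides $\theta=\pm\delta$ of $N$, $\Theta$ vanishes. On the two banks of an equatorial slit it takes the two values $\pm\pi/2$.

Consider $T(u,\theta)=\Theta(u,\theta)+\Theta(-u,\theta)$ on $N$. It satisfies $|T|\le\pi$ on the sides, $T=0$ on equatorial slits, and $T_u=0$ on $J$. Hence $|T|\le\pi$ throughout. So $|\Theta|\le\pi/2$ and $\eta_\theta\ge0$ on $J$.

\medskip\noindent\emph{Step 3: the sign of \eqref{eq:diff}.}
By symmetry it suffices to show that $\partial_-$ contributes positively. Its image consists of the slit, the rays $\{u>0,\theta=-\delta\}$ and $\{u<0,\theta=-\delta-\alpha\}$, and the interval $\{u=0,-\delta-\alpha<\theta<-\delta\}$. On the slit, $\cos\theta>0$.

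The function $\eta(-u,\theta-\alpha)$ is subharmonic on $N$, since $\eta$ vanishes on a left meridional slit. By Step 2 it is at most $\eta(u,\theta)$ on $\partial N$, and hence on $N$. Both functions vanish for $\theta=-\delta$, and they are not identical. So
\[
\eta_\theta(u,-\delta)>\eta_\theta(-u,-\delta-\alpha)\qquad(u>0).
\]
On the two rays $\lambda\cos\theta$ equals $e^{-|u|}\cos\delta$ and $-e^{-|u|}\cos\delta$. Their total contribution is therefore positive.

The interval is symmetric about $\theta=-\pi/2$. On $\{u<0,-\pi/2<\theta<-\delta\}$ the maximum principle gives $\eta(u,\theta)\ge\eta(u,-\pi-\theta)$. Both sides vanish at $u=0$, so the same inequality holds there for $|\nabla\eta|$. As $\cos(-\pi-\theta)=-\cos\theta$, the interval contributes nonnegatively. This proves $\dot E_A>\dot E_B$.

\medskip\noindent\emph{Step 4: the sign of $\dot L_B$.}
We have $L_B\sin\alpha=\im\int\sinh(w+i\delta)\,dz$ along any path from the left edge to the right edge. So $\dot L_B\sin\alpha=\im\int\cosh(w+i\delta)\,dt$. Take the path along $J$, continued along the meridional slits if there are any. The left slit contributes zero. The right slit contributes $\sin\alpha\int\sinh u\,d\sigma\le0$. Integration by parts on $J$ gives
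\[
\dot L_B\sin\alpha\le-\int_J\cos(\theta+\delta)\,d\eta=\cos\alpha-Q,
\]
where $Q=\int_{-\delta}^\delta\eta(0,\theta)\sin(\theta+\delta)\,d\theta$.

If the left slit is meridional, the maximum principle on $\Omega\cap\{\theta>-\delta\}$ gives $\eta\ge(\theta+\delta)/\pi$. Hence
\[
Q\ge\frac{(\pi-\alpha)\cos\alpha+\sin\alpha}\pi>\cos\alpha .
\]

Suppose instead that it is equatorial and that $p\ge1/2$. Then $q\ge1/2$, and $\theta(x,y)+\theta(1-x,y)\le0$ by the maximum principle. So the right slit is also equatorial, and at least as long as the left one. The maximum principle on the intersection of $\Omega$ with its mirror image gives $\eta(u,\theta)+\eta(u,-\theta)\ge1$. Thus $\int_{-\delta}^\delta\eta(0,\theta)\cos\theta\,d\theta\ge\sin\delta$, while $\int_{-\delta}^\delta\eta(0,\theta)\sin\theta\,d\theta\ge0$ by Step 2. Therefore $Q\ge\sin^2\delta=(1+\cos\alpha)/2>\cos\alpha$.
\end{proof}

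\subsection{The range of the modulus}

\begin{proof}[Proof of Theorem \ref{thm:neo}]
At $s=0$ and $p=1/2$, symmetry gives $E_A=E_B=:E(h)$ and $L_A=L_B=:L(h)$. By \eqref{eq:legendre}, $2L^2\,d(E/L)=dh$, so $E/L$ is strictly increasing.

As $h\to\infty$, the first term of \eqref{eq:EA} stays bounded and the second is asymptotic to $h\cos\delta$. So $E>0$ for large $h$.

For small $h$, note that $\theta=0$ on $x=1/2$. On the right half of $R$ write $\theta=\delta+\alpha y/h-v$. The bounded harmonic function $v$ vanishes on the horizontal edges, jumps by $\delta$ at $p$, and decays exponentially in $(x-\frac12)/h$. Integrating $u_x=\theta_y$ from $x=1$ gives
\[
u(x,0)\le-\frac{\alpha(1-x)}h+\frac{2\delta}\pi\log^+\frac h{x-1/2}+O(1).
\]
Since $2\delta<\pi$, formula \eqref{eq:EA} shows that $E\to-\infty$ as $h\to0$. Hence $E$ has exactly one zero $h_*$, and $E<0$ precisely for $h<h_*$.

By Lemma \ref{lem:mono}, at $s=0$ the difference $E_A-E_B$ has the sign of $p-1/2$.

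\medskip\noindent\emph{Nonexistence.}
Let $h\ge h_*$. We claim that $E_A>0$ for $s=0$ and $p>1/2$. This holds near $p=1/2$, where $E\ge0$ and $\partial_pE_A=-\partial_pE_B>0$. At a first zero $p>1/2$ of $E_A$ we would have $\partial_pE_B<\partial_pE_A\le0$ and $E_B<0$. Then \eqref{eq:legendre} and Lemma \ref{lem:mono} give
\[
0>L_A\,\partial_pE_A+L_B\,\partial_pE_B=E_B\,\partial_pL_B>0,
\]
which is absurd. By symmetry, $\max(E_A,E_B)\ge0$ for $s=0$ and all $p$. By Lemma \ref{lem:spread} this maximum is positive for $s>0$, so there is no solution.

\medskip\noindent\emph{Existence.}
Let $h<h_*$ and put $M=\max(E_A,E_B)$. If $M<0$ at $(p,0)$, let $s(p)$ be the unique zero of $M(p,\cdot)$ in $(0,\bar s(p))$. Otherwise let $s(p)=0$. By Lemma \ref{lem:spread}, $s(p)$ is well defined and continuous.

Let $s=0$ and $p\to1$. The first term of \eqref{eq:EA} tends to zero by \eqref{eq:log}. In the limit $\theta_0+\delta=0$ and $\theta_1+\delta\le\pi$, so $0<\theta(1,y)+\delta<\pi y/h$. The limit of the second term therefore exceeds $\int_0^h\cos(\pi y/h)\,dy=0$. Thus $s(p)=0$ for $p$ near $1$, and by symmetry for $p$ near $0$.

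The continuous function $(E_A-E_B)(p,s(p))$ is therefore negative near $p=0$ and positive near $p=1$. So it has a zero. If $s(p)=0$ there, then $p=1/2$ and $M(1/2,0)=E(h)<0$, contrary to the definition of $s(p)$. Hence $s(p)>0$ and $E_A=E_B=M=0$.
\end{proof}

\begin{remark}
The behaviour as $p\to0,1$ is locally uniform in $h$. So the proof also shows that the solutions tend to $(p,s)=(1/2,0)$ as $h\uparrow h_*$. For $\alpha=\pi/r$, the limit data are those of the singly periodic surface of Callahan, Hoffman and Meeks \cite{chm} with rotational symmetry of order $r$. For $\alpha=\pi/3$, the collision of corners computed by Chen \cite{ch} corresponds to $3h_*\approx2.9165$.
\end{remark}

\section{Embeddedness}

It remains to show that our solutions are embedded.

\begin{theorem}\label{thm:emb}
Every solution of hinged type or of type $(AB,BCA)$ is embedded. If $\Delta$ is a reflection triangle, it extends by reflections to an embedded triply periodic minimal surface.
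\end{theorem}

\begin{proof}
The height of $X$ is $x$, and $F_y$ has direction $e^{i\theta}$. So $X$ is injective if, for each $x$, the values $\theta(x,y)$ with $0<y<h$ lie in an open interval of length $\pi$. For hinged types this is \eqref{eq:range}.

For the type $(AB,BCA)$, extend $\theta_1$ evenly with period $2$, and let $\mu(x,r)$ be its mean over $[x-r,x+r]$, for $0<r\le1$. The periodic Poisson kernel of the strip is positive, even, and decreasing on $[0,1]$. Hence $\theta(x,y)$ is a weighted average of the $\mu(x,r)$ and of both values $\pm\delta$ of $\theta_0$. As $2\delta+\alpha=\pi$, it suffices to prove the following: for each $x$, either $\mu(x,r)\ge-\delta$ for all $r$, or $\mu(x,r)\le\delta$ for all $r$.

By symmetry let $x\le1/2$, and suppose that $\mu(x,r)<-\delta$ for some $r$. The function $\theta_1+\delta$ takes the values $-\alpha,\beta,\pi$ on $B,C,A$. We draw two conclusions.

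First, for some $\rho\le r$ its values at $x\pm\rho$ have negative sum. Then one of these points has label $B$ and neither has label $A$. Folded back into $[0,1]$, the two points have sum at least $2x$. So
\begin{equation}\label{eq:e1}
q_1+q_2>2x .
\end{equation}

Second, suppose $q_1<x$. The interval $[x-r,x+r]$ meets $[-q_1,q_1]$ in some length $b\le2q_1$. It extends at least $2(x-q_1)+b$ to the right of $q_1$, and there $\theta_1+\delta\ge\beta$. Thus $\alpha b>\beta(2(x-q_1)+b)$, which implies
\begin{equation}\label{eq:e2}
\alpha q_1>\beta x .
\end{equation}

Now put $g=\theta_1-\delta$, with values $-\pi,-\gamma,\alpha$, and let $\Psi(\rho)=\int_0^\rho g$. On $[0,1]$ the function $\Psi$ is convex, and $\Psi(1)=\bar\theta-\delta\le0$, so $\Psi\le0$. We show that $\int_{x-r}^{x+r}g\le0$ for every $r\le1$.

If $r\le x$, then $g(x-\rho)+g(x+\rho)>0$ would force $x-\rho\ge q_1$ and $x+\rho\ge q_2$, contradicting \eqref{eq:e1}. If $x\le r\le1-x$, the integral is $\Psi(r-x)+\Psi(r+x)\le0$.

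If $r>1-x$, put $d=r-x$ and $d'=r+x-1$, so that $d'\le x$ and $d'\le d\le1-d'$. The integral is
\[
2\Psi(1)+\Psi(d)-\Psi(1-d').
\]
This is nonpositive if $d\ge q_2$. Otherwise $\Psi(d)\le\Psi(d')$, and the integral is at most $\Psi(d')+\alpha d'$. By convexity it is enough to check that $\Psi(x)+\alpha x\le0$. This is clear for $x\le q_1$. For $x>q_1$ we have $x<q_2$ by \eqref{eq:e1}, and
\[
\Psi(x)+\alpha x=(\alpha-\gamma)x-(\alpha+\beta)q_1\le\beta x-\alpha q_1<0
\]
by $\alpha\le\beta+\gamma$ and \eqref{eq:e2}. So $X$ is injective.

Finally, let $\Delta$ be a reflection triangle. By Lemma \ref{lem:min}, $X(R)$ lies in the prism $\Delta\times[0,1]$ and touches each face only along the corresponding boundary arcs. It meets the faces orthogonally, so it extends smoothly by reflection. At a corner $p$ over a vertex of angle $\pi/r$, use the coordinate $\zeta=(z-p)^{1/r}$. Then $G^{\pm1}$ and $dz$ both vanish to order $r-1$, so the $2r$ copies form a regular disk. The reflected prisms tile $\R^3$, and the resulting surface is embedded.
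\end{proof}

Lemma \ref{lem:min} and Theorems \ref{thm:hinge}, \ref{thm:pass} and \ref{thm:emb} together give the classification.

\begin{corollary}\label{cor:main}
Let $\Delta$ be a reflection triangle. For any type, the following are equivalent.
\begin{enumerate}
\item It has an embedded solution, and so gives an embedded triply periodic minimal surface, for every $\tau\in i\R^+$.
\item It has embedded solutions with arbitrarily large $|\tau|$.
\item All three letters occur, and neither word uses more than two of them.
\end{enumerate}
\end{corollary}

\end{document}
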